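\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bG}{\mathbf G}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fl}{\mathfrak l}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[Equidistribution of rational matrices]{Equidistribution of rational matrices in compact groups: a proof at a single place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected almost $K$-simple group over a number field $K$, compact at the archimedean places. Guilloux proved that sets of rational points of $\bG$ defined by conditions of fixed level at the finite places equidistribute in the real points as soon as their cardinality tends to infinity. The known proofs rest on automorphic spectral bounds or on Ratner's measure classification. We give a short proof that uses neither. It establishes the required adelic mixing directly, by working at one finite place. The only substantial results quoted are strong approximation and the Howe--Moore theorem for one $p$-adic group. We also obtain the asymptotic number of points, for every arithmetic lattice.
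\end{abstract}

\maketitle

\section{Introduction}

The rational matrices of a compact special unitary group are dense in it. Sorting them by denominator leads to two problems, familiar from the study of integer points on ellipsoids:
\begin{itemize}
\item decide, by local conditions, which integers $n$ are denominators;
\item describe how the matrices of denominator $n$ spread out as $n$ grows.
\end{itemize}
A.~Guilloux \cite{Gu} solved both by means of a general equidistribution theorem. Our purpose is to give a simpler proof of that theorem.

\subsection{Unitary matrices with a given denominator}

Let $h$ be a positive definite Hermitian form in $k\geq 2$ variables with coefficients in $\ZZ[i]$. The \emph{denominator} of $g\in\SU(h,\Q)$ is the least $n\geq1$ such that $ng$ has entries in $\ZZ[i]$. The denominator of $g\in\SU(h,\Q_p)$ is the least power $n\geq1$ of $p$ such that $ng$ has entries in $\ZZ[i]\otimes\ZZ_p$. Call $n$ \emph{admissible} if, for every prime $p$, the $p$-part of $n$ is the denominator of an element of $\SU(h,\Q_p)$.

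\begin{theo}[Guilloux]\label{unitary}
Every sufficiently large admissible integer $n$ is the denominator of an element of $\SU(h,\Q)$. As $n\to\infty$ through admissible integers, these elements equidistribute for the Haar probability of $\SU(h,\R)$.
\end{theo}

\subsection{Earlier proofs}

Guilloux deduces equidistribution from mixing on the adelic quotient, by the method of A.~Eskin and C.~McMullen \cite{EM}. He also needs the growth of the volume of double cosets, which he obtains from Bruhat--Tits theory. Nearly all the difficulty lies in the mixing theorem, as the survey \cite{Gu2} explains. Two routes to that theorem are known.

The first, used in \cite{Gu}, is due to A.~Gorodnik, F.~Maucourant and H.~Oh \cite{GMO}, following \cite{COU}. It combines Oh's bounds for matrix coefficients \cite{Oh} with L.~Clozel's work on property $(\tau)$ \cite{Cl}. It therefore relies on the Gelbart--Jacquet bound, base change and the Jacquet--Langlands correspondence. The later proof of property $(\tau)$ in \cite{EMMV} still takes groups of type $A_1$ as an input.

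The second route treats Hecke correspondences as measures on a product of two homogeneous spaces. It was suggested by M.~Burger and P.~Sarnak \cite{BS}, and carried out by Eskin and Oh \cite{EO} for noncompact real groups and by Gorodnik and Oh \cite{GO} for adelic groups. It relies on the classification of measures invariant under unipotent flows \cite{Ra2,MT} and on linearization \cite{DM,MS}. This is the work closest to ours. We study the same measures, but we do not have to classify anything.

\subsection{Notation}\label{notation}

Throughout, $K$ is a number field with ring of ad\`eles $\A$, and $\bG$ is a connected semisimple $K$-group that is almost $K$-simple. We write
$$G=\bG(\A)=G^\infty\times G^f,\qquad g=(g_\infty,g_f),$$
for the decomposition into archimedean and finite parts. We assume that $G^\infty$ is compact, and denote its Haar probability by $\mu$. Then $G^\infty$ is connected, and $\bG(K)$ is discrete and cocompact in $G$ \cite[Chapters 3 and 5]{PR}.

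An \emph{arithmetic lattice} is a subgroup $\G$ of $G$ commensurable with $\bG(K)$. It is again discrete and cocompact. We fix one. A sequence \emph{tends to infinity} if it eventually leaves every compact set. Convergence of measures is weak-$*$ convergence.

\subsection{The general theorem}

The following is the main theorem of \cite[\S1.4]{Gu}.

\begin{theo}[Guilloux]\label{main}
Let $U$ be a compact open subgroup of $G^f$, and let $(H_n)$ be a sequence of compact bi-$U$-invariant subsets of $G^f$. Put $G_n=G^\infty\times H_n$ and $\G_n=\G\cap G_n$. If $\Card(\G_n)\to\infty$, then
$$\frac1{\Card(\G_n)}\sum_{\gamma\in\G_n}\delta_{\gamma_\infty}\longrightarrow\mu .$$
\end{theo}

Mixing is proved in Section~\ref{decay}. We fix one $p$-adic simple factor $L$ of $G$. The essential case is that of elements $c_k\to\infty$ that commute with $L$, and we must show that the graphs of the maps $x\mapsto c_kx$ converge to the product measure. A limit of these graphs is $L$-invariant. An estimate for polynomials shows that $c_kx$ and $c_{k'}x$ are rarely close when $k'$ is much larger than $k$, so the fibres of the limit are diffuse. Two nearby points of one fibre then drift apart under a unipotent subgroup of $L$, and this forces the limit to be the product.

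The drift argument is M.~Ratner's \cite{Ra1}. M.~Einsiedler \cite{Ei} showed how much it simplifies for measures invariant under a semisimple group. The use of polynomials to bound the mass near a subvariety comes from \cite{DM}, and a similar rigidity of the diagonal was proved for real groups by A.~Ioana and Y.~Shalom \cite{IS}. Our contribution is the shortcut that joins these ideas: comparing two different terms of the sequence, in the manner of van der Corput, replaces both the classification theorem and linearization. Unlike \cite{GMO}, the argument gives no rate of convergence. Theorem~\ref{main} does not need one.

Section~\ref{duality} deduces Theorem~\ref{main} from mixing. The principle is that of \cite{EM,Gu}, here reduced to one identity. The growth of double cosets follows from the same identity, so Bruhat--Tits theory is not needed either. Section~\ref{applications} proves Theorem~\ref{unitary}.

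\section{Decay of coefficients}\label{decay}

\subsection{Choice of a place}\label{place}

Let $\pi:\tilde\bG\to\bG$ be the simply connected cover. By \cite[6.21(ii)]{BT}, we have $\tilde\bG=R_{K'/K}\bG'$, where $K'/K$ is finite and $\bG'$ is simply connected and absolutely almost simple over $K'$. Thus $\tilde\bG(\A)=\bG'(\A_{K'})$, and the adjoint group of $\bG$ is $R_{K'/K}\bG'_{\rm ad}$.

Fix a $K$-embedding $\bG\subset\GL_D$ and put $d=2D$. Choose a prime $p>2d$ that splits completely in a finite extension of $K'$ over which $\bG'$ is split. Let $w$ be a place of $K'$ above $p$, and $v$ the place of $K$ below $w$. Then $K'_w=K_v=\Q_p$, and $\bG'$ is split over $K'_w$. We set
$$L=\pi\big(\bG'(K'_w)\big)\subset\bG(K_v)\subset\GL_D(\Q_p).$$
This is a closed normal subgroup of $G$. Since it is a Chevalley group, it is perfect, it is generated by its root subgroups, and its proper normal subgroups are finite \cite{St}. Its Lie algebra $\fl\subset{\rm M}_D(\Q_p)$ is simple, and $\exp\xi\in L$ for every nilpotent $\xi\in\fl$. The nilpotent elements span a nonzero ideal, so $\fl$ has a basis $\xi_1,\dots,\xi_r$ of nilpotent matrices. Put $u_i(t)=\exp(t\xi_i)$ for $t\in\Q_p$.

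Let $\theta:G\to\GL(\fl)$ be the action by conjugation. It is the natural map from $G$ to $\bG'_{\rm ad}(K'_w)$, which is a closed subgroup of $\SL(\fl)$. The restriction $\theta:L\to\bG'_{\rm ad}(K'_w)$ is a local homeomorphism, since its differential is bijective.

Here are the two theorems that we quote. Both are also used in the earlier proofs.

\begin{fact}[Strong approximation, {\cite[Theorem 7.12]{PR}}]\label{strong}
The subgroup $\bG'(K'_w)\,\tilde\bG(K)$ is dense in $\tilde\bG(\A)$.
\end{fact}

\begin{fact}[Howe--Moore, \cite{HM}]\label{HM}
In a continuous unitary representation of $L$ without nonzero invariant vectors, all matrix coefficients vanish at infinity. Hence an invariant probability measure that is ergodic under $L$ is ergodic under $\exp(\Q_p\xi)$, for every nonzero nilpotent $\xi\in\fl$.
\end{fact}

To avoid any discussion of characters, we replace $G$ by a closed subgroup. Put
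$$M=\overline{L\G},\qquad X=M/\G,\qquad Z=M\cap\ker\theta .$$
The space $X$ is compact and metrizable. Let $m$ be its $M$-invariant probability.

\begin{lemm}\label{basic}
\begin{enumerate}
\item We have $M=G^\infty\times M^f$ for a closed subgroup $M^f$ of $G^f$.
\item The group $L$ acts ergodically on $(X,m)$.
\item The groups $L$ and $Z$ commute, $L\cap Z$ is finite, and the product map $L\times Z\to M$ is open.
\item The group $F=\G\cap Z$ is finite, and it is the stabilizer in $Z$ of every point of $X$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The group $\tilde\G=\tilde\bG(K)\cap\pi^{-1}(\G)$ has finite index in $\tilde\bG(K)$. By Fact~\ref{strong}, the closure of $\bG'(K'_w)\tilde\G$ has finite index in $\tilde\bG(\A)$, so it is open. Its image under $\pi$ lies in $M$ and contains an open subgroup of the connected group $G^\infty$.

(2) An $L$-invariant function in $L^2(X,m)$ lifts to a function on $M$ that is invariant under $L$ on the left and under $\G$ on the right. As $L$ is normal, the lift is right invariant under $L\G$, hence under its closure $M$.

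(3) An element of $Z$ fixes $\fl$, so it commutes with the root subgroups, hence with $L$. The group $L\cap Z$ is a proper normal subgroup of $L$. If $g\in M$ is close to $e$, then $\theta(g)=\theta(l)$ for some $l\in L$ close to $e$, and $l^{-1}g\in Z$ is close to $e$.

(4) Since $\bG'_{\rm ad}(K')$ injects into $\bG'_{\rm ad}(K'_w)$, the group $\bG(K)\cap\ker\theta$ is central in $\bG$. So it is finite, and $F$ is finite too. The normalizer of $F$ in $M$ is closed and contains $L$ and $\G$, so it equals $M$. Thus $Z\cap g\G g^{-1}=gFg^{-1}=F$ for all $g\in M$.
\end{proof}

\subsection{The mixing theorem}

For $g\in M$, let $\sigma_g$ be the image of $m$ under $x\mapsto(x,gx)$.

\begin{theo}\label{mixing}
As $g\to\infty$ in $M$, we have $\sigma_g\to m\otimes m$. In other words, for all continuous functions $f,f'$ on $X$,
$$\int_X f(x)f'(gx)\,dm(x)\longrightarrow\int_X f\,dm\int_X f'\,dm .$$
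\end{theo}

We let $L$ act diagonally on $X\times X$. If a probability $\sigma$ on $X\times X$ has first marginal $m$, we write its disintegration as $\sigma=\int\delta_x\otimes\sigma^x\,dm(x)$. We call $\sigma$ \emph{diffuse} if $\sigma^x(Zy)=0$ for $\sigma$-almost every $(x,y)$.

The proof uses one elementary property of polynomials. Let $\|\cdot\|$ be the maximum norm on ${\rm M}_D(\Q_p)$, and put
$$L_j=\{l\in L:\|l-1\|\leq p^{-j}\}\quad(j\geq1),\qquad B_k=p^{-k}\ZZ_p\quad(k\in\ZZ).$$
The $L_j$ are compact open subgroups of $L$. Let $u$ be one of the $u_i$. For $l\in L$, write
$$P_l(t)=u(t)\,l\,u(-t)-1=\sum_{a=0}^d C_at^a,\qquad N_k(l)=\max_a\,p^{ka}\|C_a\| .$$
Then
\begin{equation}\label{growth}
\|l-1\|\leq N_k(l)\leq N_{k+1}(l)\leq p^dN_k(l).
\end{equation}
Moreover $N_k(l)\to\|l-1\|$ as $k\to-\infty$. If $l$ does not commute with $u(\Q_p)$, then $N_k(l)\to\infty$ as $k\to+\infty$. Finally,
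\begin{equation}\label{half}
\|P_l(t)\|\leq N_k(l)\text{ on }B_k,\text{ with equality on at least half of }B_k .
\end{equation}
To see this when $l\neq e$, take an entry of $P_l(p^{-k}s)$ that has a coefficient of norm $N_k(l)$, and divide it by that coefficient. Modulo $p$ we get a nonzero polynomial in $s$, which has at most $d<p/2$ roots.

\subsection{Limits of graphs are diffuse}

\begin{lemm}\label{rare}
Let $W$ be a relatively compact open subset of $Z$. There is a sequence $\varepsilon_j\to0$ such that, for all $j\geq1$ and all $c\in Z$ outside the relatively compact set $(L\cap Z)WF$,
$$m\{x\in X: cx\in L_jWx\}\leq\varepsilon_j .$$
\end{lemm}

\begin{proof}
Define a measure $\kappa$ on $L$ by
$$\kappa(E)=\int_X\Card\{l\in E: cx\in lWx\}\,dm(x).$$
It suffices to bound $\kappa(L_j)$. This measure has three properties.
\begin{itemize}
\item It is invariant under conjugation by $L$, because $L$ preserves $m$ and commutes with $c$ and $W$.
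\item We have $\kappa(L_1)\leq C$ with $C$ independent of $c$. Indeed, $\G$ is discrete and cocompact, so the number of elements of $L_1W$ sending one given point of $X$ to another is uniformly bounded. Each has at most $\Card(L\cap Z)$ factorizations in $L\times Z$.
\item We have $\kappa(L\cap Z)=0$, by Lemma~\ref{basic}(4) and the assumption on $c$.
\end{itemize}

Fix $u=u_i$ and $j\geq1$. Let $E$ be the set of $l\in L$ that do not commute with $u(\Q_p)$. Then $E\cap L_j$ is the disjoint union of the sets
$$E_k=\{l\in L:N_k(l)\leq p^{-j}<N_{k+1}(l)\},\qquad k\in\ZZ .$$
By \eqref{half}, $N_k(l)$ and $N_{k+1}(l)$ are the maxima of $\|P_l\|$ on the groups $B_k\subset B_{k+1}$. So $E_k$ is invariant under conjugation by $u(B_k)$. On $E_k$ we have $N_k(l)>p^{-j-d}$ by \eqref{growth}. Let $dt$ be the Haar probability of $B_k$. The invariance of $\kappa$, Fubini's theorem and \eqref{half} give
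$$\kappa(E_k\cap L_{j+d})=\int_{B_k}\kappa\{l\in E_k:\|P_l(t)\|\leq p^{-j-d}\}\,dt\leq\tfrac12\kappa(E_k).$$
Summing over $k$, we get $\kappa(E\cap L_{j+d})\leq\frac12\kappa(E\cap L_j)$.

An element of $L$ that commutes with every $u_i(\Q_p)$ fixes a basis of $\fl$, so it lies in the null set $L\cap Z$. Therefore $\varepsilon_j=rC\,2^{-\lfloor(j-1)/d\rfloor}$ has the required property.
\end{proof}

\begin{lemm}\label{diffuse}
If $c_k\to\infty$ in $Z$ and $\sigma_{c_k}\to\sigma$, then $\sigma$ is diffuse.
\end{lemm}

\begin{proof}
Put $\rho=\int\sigma^x\otimes\sigma^x\,dm(x)$. For continuous $f$, the functions $x\mapsto f(c_kx)$ converge weakly in $L^2(X,m)$ to $x\mapsto\sigma^x(f)$. Hence, for continuous $f$ and $f'$,
$$\rho(f\otimes f')=\lim_{k}\lim_{k'}\int_Xf(c_kx)f'(c_{k'}x)\,dm(x).$$
This says that $\rho=\lim_k\lim_{k'}\sigma_{c_{k'}c_k^{-1}}$.

Let $W$ be as in Lemma~\ref{rare}. The set $O_j=\{(y,y'):y'\in L_jWy\}$ is open by Lemma~\ref{basic}(3). For fixed $k$, the element $c_{k'}c_k^{-1}$ tends to infinity with $k'$, so eventually $\sigma_{c_{k'}c_k^{-1}}(O_j)\leq\varepsilon_j$. An upper bound for the mass of an open set passes to limits. Thus $\rho(O_j)\leq\varepsilon_j$ for all $j$, and $\rho\{y'\in Wy\}=0$. Letting $W$ increase to $Z$, we obtain
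$$\int\sigma^x(Zy)\,d\sigma(x,y)=\rho\{(y,y'):y'\in Zy\}=0.\qedhere$$
\end{proof}

\subsection{Additional invariance}

\begin{lemm}\label{drift}
Let $\sigma$ be an $L$-invariant probability on $X\times X$ with first marginal $m$. If $\sigma$ is diffuse, then it is invariant under $\{e\}\times L$.
\end{lemm}

\begin{proof}
Let $\sigma=\int\eta_z\,d\sigma(z)$ be the ergodic decomposition under $L$. By Fact~\ref{HM}, each $\eta_z$ is ergodic under each $u_i(\Q_p)$. Averaging over the increasing compact groups $u_i(B_k)$ gives a reverse martingale. So for almost every $z$ and every $i$,
\begin{equation}\label{generic}
\int_{\ZZ_p}\delta_{u_i(p^{-k}s)z}\,ds\longrightarrow\eta_z\qquad(k\to\infty).
\end{equation}
By Egorov's theorem, there are compact sets $\Omega$ of measure arbitrarily close to $1$ on which this convergence is uniform. The left side of \eqref{generic} is continuous in $z$, so $z\mapsto\eta_z$ is continuous on $\Omega$. It is enough to show that $\{e\}\times L$ preserves $\eta_z$ for almost every $z\in\Omega$.

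\smallskip
\emph{Step 1: nearby points in one fibre.} For almost every $z=(x,y)\in\Omega$, we have $\sigma^x(Zy)=0$, and $y$ lies in the support of the restriction of $\sigma^x$ to $\{y':(x,y')\in\Omega\}$. Fix such a $z$. There are points $z_j=(x,y_j)\in\Omega$ with $y_j\to y$ and $y_j\notin Zy$. By Lemma~\ref{basic}(3), we can write, for large $j$,
$$y_j=l_jc_jy,\qquad l_j\in L\smallsetminus Z,\quad c_j\in Z,\quad l_j\to e,\quad c_j\to e .$$
After passing to a subsequence, there is one $u=u_i$ such that no $l_j$ commutes with $u(\Q_p)$.

\smallskip
\emph{Step 2: their displacement.} For large $j$, define $k_j$ by $N_{k_j}(l_j)\leq p^{-1}<N_{k_j+1}(l_j)$. Since $N_k(l_j)\to0$ for each fixed $k$, we have $k_j\to\infty$. Consider the polynomial maps
$$\phi_j:\ZZ_p\to L_1,\qquad\phi_j(s)=u(p^{-k_j}s)\,l_j\,u(-p^{-k_j}s).$$
By \eqref{growth}, the largest norm of a coefficient of $\phi_j-1$ lies between $p^{-1-d}$ and $p^{-1}$. So a subsequence converges uniformly to a polynomial map $\phi:\ZZ_p\to L_1$ that is not identically $e$. As $\phi(0)=e$, the map $\phi$ is not constant, and its image is infinite. By construction,
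\begin{equation}\label{shear}
u(p^{-k_j}s)\,z_j=\big(e,\phi_j(s)c_j\big)\,u(p^{-k_j}s)\,z .
\end{equation}

\smallskip
\emph{Step 3: the displacement preserves $\eta_z$.} Let $B\subset\ZZ_p$ be a ball, of Haar measure $|B|$. We claim that both averages
\begin{equation}\label{ball}
\frac1{|B|}\int_B\delta_{u(p^{-k_j}s)z_j}\,ds\qquad\text{and}\qquad\frac1{|B|}\int_B\delta_{u(p^{-k_j}s)z}\,ds
\end{equation}
tend to $\eta_z$. For $B=\ZZ_p$ this follows from the choice of $\Omega$. For general $B$, every limit point is therefore a probability bounded by $|B|^{-1}\eta_z$. It is also $u(\Q_p)$-invariant, since a given translation preserves $p^{-k_j}B$ once $j$ is large. By ergodicity it equals $\eta_z$, which proves the claim.

Now fix $s_0\in\ZZ_p$, a continuous function $f$ on $X\times X$, and $\varepsilon>0$. If $B$ is a small enough ball around $s_0$, then for all large $j$ and all $s\in B$,
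$$\big\|f\circ(e,\phi_j(s)c_j)-f\circ(e,\phi(s_0))\big\|_\infty\leq\varepsilon .$$
From \eqref{shear} and the claim we get $|\eta_z(f)-\eta_z(f\circ(e,\phi(s_0)))|\leq\varepsilon$. Hence $(e,\phi(s_0))$ preserves $\eta_z$.

The group of all $l\in L$ such that $(e,l)$ preserves $\eta_z$ is thus infinite. It is normal in $L$, because the diagonal action of $L$ preserves $\eta_z$. So it equals $L$.
\end{proof}

\subsection{Proof of the mixing theorem}

Let $g_k\to\infty$ in $M$ with $\sigma_{g_k}\to\sigma$. By compactness, it suffices to prove that $\sigma=m\otimes m$. Both marginals of $\sigma$ equal $m$.

It is enough to find a subgroup $S\subset L$, ergodic on $(X,m)$, such that $\{e\}\times S$ preserves $\sigma$. Indeed, for a Borel set $A\subset X$, the measure $\sigma(A\times\cdot)$ is then $S$-invariant and bounded by $m$. So it is a multiple of $m$, namely $m(A)m$. We distinguish two cases, and pass freely to subsequences.

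\smallskip
\textbf{Case 1: $\theta(g_k)$ is unbounded.} This is Mautner's argument, in the form used in \cite{Mo}. We may assume that $\|\theta(g_k)\xi_i\|\to\infty$ for some $i$. We may then choose $t_k\to0$ in $\Q_p$ so that $t_k\theta(g_k)\xi_i$ converges to a nonzero element $\xi\in\fl$, which is nilpotent. The measure $\sigma_{g_k}$ is invariant under $(l,g_klg_k^{-1})$ for all $l\in L$. Taking $l=u_i(tt_k)$ and letting $k\to\infty$, we see that $(e,\exp(t\xi))$ preserves $\sigma$ for all $t\in\Q_p$. The group $S=\exp(\Q_p\xi)$ is ergodic by Lemma~\ref{basic}(2) and Fact~\ref{HM}.

\smallskip
\textbf{Case 2: $\theta(g_k)$ is bounded.} Since $\theta(L_1)$ is open in $\bG'_{\rm ad}(K'_w)$, we may assume that all the $\theta(g_k)$ lie in $\theta(g_1L_1)$. So we may write $g_k=b_kc_k$, where $b_k\in g_1L_1$ converges to some $b$, and $c_k\to\infty$ in $Z$. The $L$-invariant measures $\sigma_{c_k}$ converge to $(e,b^{-1})\sigma$. By Lemmas~\ref{diffuse} and~\ref{drift}, this limit is invariant under $\{e\}\times L$. As $L$ is normal, so is $\sigma$, and we take $S=L$. \qed

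\section{Duality}\label{duality}

\subsection{The equidistribution theorem}

We prove a more precise form of Theorem~\ref{main}. It counts the points, and it offers a hypothesis that can be checked without producing any of them. Let $\lambda_M$ be the Haar measure of $M^f$ for which $\mu\otimes\lambda_M$ gives $M/\G$ volume $1$.

\begin{theo}\label{precise}
Let $U$, $H_n$, $G_n$ and $\G_n$ be as in the first two sentences of Theorem~\ref{main}. Assume that
\begin{itemize}
\item[(a)] $\Card(\G_n)\to\infty$, or
\item[(b)] the sets $G_n\cap M$ are pairwise distinct.
\end{itemize}
Then $\Card(\G_n)\sim\lambda_M(H_n\cap M^f)\to\infty$, and
$$\frac1{\Card(\G_n)}\sum_{\gamma\in\G_n}\delta_{\gamma_\infty}\longrightarrow\mu .$$
\end{theo}

\subsection{Proof by duality}

Put $V=U\cap M^f$, a compact open subgroup of $M^f$. For a compact bi-$V$-invariant set $A\subset M^f$, let
$$\omega_A=\sum_{\gamma\in\G,\ \gamma_f\in A}\delta_{\gamma_\infty}.$$

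\begin{prop}\label{unfold}
There is a constant $C$ such that $\omega_A(G^\infty)\leq C\lambda_M(A)$ for all such $A$. If $(A_n)$ is a sequence of nonempty sets of this kind, and $\lambda_M(A_n\cap Q)/\lambda_M(A_n)\to0$ for every compact $Q\subset M^f$, then $\omega_{A_n}/\lambda_M(A_n)\to\mu$.
\end{prop}

\begin{proof}
For a continuous function $\alpha$ on $G^\infty$, define a continuous function on $X$ by
$$\hat\alpha(g\G)=\frac1{\lambda_M(V)}\sum_{\gamma\in\G}\alpha(g_\infty\gamma_\infty)\,\mathbf 1_V(g_f\gamma_f).$$
It satisfies $m(\hat\alpha)=\mu(\alpha)$. Given a second continuous function $\beta$, put
$$\psi(g)=\int_{G^\infty}\alpha(ag)\beta(a)\,d\mu(a),\qquad\Phi(h)=\int_X\hat\alpha(h^{-1}x)\hat\beta(x)\,dm(x),$$
for $g\in G^\infty$ and $h\in M^f$. The function $\Phi$ is bounded. By Theorem~\ref{mixing}, it tends to $\mu(\alpha)\mu(\beta)=\mu(\psi)$ at infinity. Unfolding $\hat\beta$ gives
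$$\Phi(h)=\frac1{\lambda_M(V)^2}\sum_{\gamma\in\G}\psi(\gamma_\infty)\int_V\mathbf 1_V(h^{-1}b\gamma_f)\,d\lambda_M(b).$$
For $b\in V$, the coset $b\gamma_fV$ is contained in $A$ if $\gamma_f\in A$, and is disjoint from $A$ otherwise. Integrating over $h\in A$, we therefore obtain the identity
\begin{equation}\label{identity}
\omega_A(\psi)=\int_A\Phi\,d\lambda_M .
\end{equation}
The choice $\alpha=\beta=1$ proves the first assertion. Under the hypothesis of the second, \eqref{identity} gives $\omega_{A_n}(\psi)/\lambda_M(A_n)\to\mu(\psi)$. Taking for $\beta$ an approximate identity shows that the functions $\psi$ are dense in $C(G^\infty)$. The measures $\omega_{A_n}/\lambda_M(A_n)$ have bounded mass, so they converge to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{precise} and \ref{main}]
Put $A_n=H_n\cap M^f$. Since $\G\subset M$, we have $\omega_{A_n}=\sum_{\gamma\in\G_n}\delta_{\gamma_\infty}$.

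Assume (a). The first assertion of Proposition~\ref{unfold} gives $\lambda_M(A_n)\to\infty$. The second then gives $\omega_{A_n}/\lambda_M(A_n)\to\mu$. Taking total masses yields $\Card(\G_n)\sim\lambda_M(A_n)$, and the equidistribution follows.

It remains to see that (b) implies (a). A compact subset of $M^f$ contains only finitely many bi-$V$-invariant sets. As the $A_n$ are distinct, we can choose $h_n\in A_n$, for large $n$, with $h_n\to\infty$. The double cosets $Vh_nV$ eventually miss any given compact set. By Proposition~\ref{unfold}, suitable multiples of the measures $\omega_{Vh_nV}$ converge to $\mu$. Since $\mu$ has infinite support, their number of atoms tends to infinity. This number is at most $\Card(\G_n)$.
\end{proof}

\subsection{Formulation with characters}

Let $\lambda$ be a Haar measure on $G^f$. In \cite{Gu} the count is expressed through the group $G_U$, the intersection of the kernels of the continuous unitary characters of $G$ that are trivial on $\G$ and on $U$.

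\begin{coro}\label{characters}
If $\G$ contains $\pi(\tilde\bG(K))$, in particular if $\G=\bG(K)$, then $G_U=UM$. Whenever $G_U=UM$ and the sets $G_n\cap G_U$ are pairwise distinct, the $\G_n$ equidistribute in $G^\infty$ and
$$\Card(\G_n)\sim\frac{(\mu\otimes\lambda)(G_n\cap G_U)}{(\mu\otimes\lambda)(G_U/\G)}\longrightarrow\infty .$$
\end{coro}

\begin{proof}
Characters are trivial on the perfect group $L$, so $UM\subset G_U$. If $\G$ contains $\pi(\tilde\bG(K))$, then $M$ contains $\pi(\tilde\bG(\A))$ by Fact~\ref{strong}. Hence $M$ contains all commutators of $G$, because the commutator map of $\bG$ lifts to a $K$-morphism $\bG\times\bG\to\tilde\bG$. So $UM$ is an open normal subgroup with abelian quotient. The characters of this quotient separate points, which gives $G_U\subset UM$.

Now assume $G_U=UM$. Then $G_n\cap G_U=U(G_n\cap M)$, so hypothesis (b) of Theorem~\ref{precise} holds. The discrete sets $(G^\infty\times U)\backslash G_U$ and $(G^\infty\times V)\backslash M$ coincide, together with their right $\G$-actions. Rescale the Haar measures of $G_U$ and $M$ so that $G^\infty\times U$ and $G^\infty\times V$ have mass $1$. Then $G_n\cap G_U$ and $G_n\cap M$ have the same volume, namely the cardinality of their common image in this set. The covolumes of $\G$ in $G_U$ and in $M$ also agree: both equal $\sum_y1/\Card({\rm Stab}_\G(y))$, summed over representatives of the $\G$-orbits. So the ratio in the statement equals $\lambda_M(H_n\cap M^f)$.
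\end{proof}

\begin{rema}
Corollary~\ref{characters} is \cite[Th\'eor\`eme 3.1]{Gu} with two corrections, neither of which affects Theorem~\ref{main}. First, the denominator printed there is the volume of $G/\G$, which is too large by the factor $[G:G_U]$. Our normalization agrees with that of \cite{GMO}.

Second, the formula with $G_U$ does not hold for every arithmetic lattice. Let $\bG$ be the group of Hamilton quaternions of norm one over $\Q$. The profinite group $\bG(\Q_2)$ has an open normal subgroup $J$ with nonabelian quotient. Let $\G$ be the group of rational points that lie in $J$, and let $U$ project into $J$. Take distinct double cosets $H_n=Uh_nU$, where the component of $h_n$ at $2$ is a commutator outside $J$, its component at $3$ tends to infinity in $\SL_2(\Q_3)$, and its other components are trivial. Then $G_n\subset G_U$, but $\G_n$ is empty. Theorem~\ref{precise} is the form of the count that holds for all $\G$.
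\end{rema}

\section{The case of unitary and orthogonal groups}\label{applications}

\begin{proof}[Proof of Theorem \ref{unitary}]
Take $K=\Q$, $\bG=\SU(h)$, $\G=\bG(\Q)$ and $U=\prod_\ell\SU(h,\ZZ_\ell)$, the product being over all primes. The group $\bG$ is almost simple and simply connected, so $M=G$ by Fact~\ref{strong}.

Let $H_n$ be the set of $g\in G^f$ whose component at each prime $\ell$ has the $\ell$-part of $n$ as its denominator. These sets are compact, bi-$U$-invariant and pairwise disjoint, and $H_n$ is nonempty exactly when $n$ is admissible. The set $\G_n$ consists of the rational matrices of denominator $n$. Thus hypothesis (b) of Theorem~\ref{precise} holds along the admissible integers, and both assertions follow.
\end{proof}

For special orthogonal groups, the results of \cite[\S5]{Gu} are obtained by checking that the relevant disjoint sets $G_n$ meet $G_U$, with $\G=\bG(\Q)$. Those checks do not use mixing, so Corollary~\ref{characters} applies to them without change.

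\end{document}
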